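\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SR}[1]{\mathbf{\Sigma}_{#1}\R}
\newcommand{\PR}[1]{\mathbf{\Pi}_{#1}\R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\opt}{opt}

\begin{document}

\title{One Real Number per Alternation:\\ Sharp Normal Forms for the Real Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schaefer and \v{S}tefankovi\v{c} proved that strict inequalities capture every level of the real hierarchy. We show that much less is needed. The $k$-th level is captured by $k-1$ alternately quantified \emph{single} real variables, followed by a comparison of the maxima of two quartic polynomials in which these variables occur linearly. Quantifiers may range over $\R$, $(-1,1)$ or $[-1,1]$. If the blocks may be large, one polynomial-time reduction to a strict quartic inequality serves all levels at once. Over $\R$ we determine the complexity for every degree and every relation: quartics are complete, cubics lose exactly one level, and quadratics are in $\mathbf P$, except that equality under a final universal block also loses one level. As an application, testing whether a real algebraic set has an isolated point is $\exists\forall\R$-complete.
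\end{abstract}

\noindent\textbf{Keywords:} theory of the reals, real hierarchy, normal forms, semialgebraic sets, isolated points.

\noindent\textbf{MSC Classification:} 68Q15, 68Q17, 14P10

\section{Introduction}

The second level of the theory of the reals describes the complexity of the Hausdorff distance~\cite{JKM24}, of an escape problem for linear dynamical systems~\cite{DLNOW21}, and of surjectivity~\cite{BC09}. These results were first stated for different fragments of the theory. Schaefer and \v{S}tefankovi\v{c}~\cite{SS24} showed that the fragments have the same complexity, because at every level one can restrict to strict inequalities.

In their complete problems every quantifier block is a long vector, and the blocks interact without restriction. We show in Section~\ref{sec:normal} that one real number per alternation suffices. We also find the least degree at which their theorem holds over $\R$, and we settle the signature which it leaves out. Section~\ref{sec:sets} applies the method to problems about semialgebraic sets.

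We begin with precise statements, then fix encodings and discuss related work.

\subsection*{Fragments of the Theory of the Reals}

A $\Sigma_k$-sentence is a prenex sentence over the ordered field $\R$ with $k$ alternating quantifier blocks, the first of them existential. The class $\SR{k}$ consists of the problems which many-one reduce in polynomial time to the truth of such sentences. The class $\PR{k}$ is defined dually, and we put $\SR{0}=\PR{0}=\mathbf P$. A superscript $<$ or $=$ means that the matrix is negation-free and uses only that relation. A \emph{domain} is one of the sets $\R$, $(-1,1)$ and $I=[-1,1]$.

The main theorem of~\cite{SS24} states that $\mathbf\Sigma_k^{<}\R=\SR{k}$ and $\mathbf\Pi_k^{<}\R=\PR{k}$ for all $k$. The matrix can be one inequality, of degree at most $6$ over $\R$ and at most $8$ over $(-1,1)$. Over $[-1,1]$ the corrected version of that paper covers $k\le2$ and conjectures the rest~\cite[Conjecture~1.5]{SS24}. Our main result is the following normal form. Here $\opt$ stands for $\sup$ or $\inf$, according to parity.

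\begin{theorem}\label{thm:one}
Fix $k\ge2$. From a $\Sigma_k$-sentence $\Phi$ one can compute, in polynomial time, polynomials $F$ and $G$ of degree at most $4$ such that for each domain $D$ the number
\[
\sup_{t_1\in D}\ \inf_{t_2\in D}\cdots\opt_{t_{k-1}\in D}
\Big[\sup_{x\in D^n}\Big(F(x)+\sum_{i<k}t_ix_i\Big)-\sup_{y\in D^n}\Big(G(y)+\sum_{i<k}t_iy_i\Big)\Big]
\]
is positive if $\Phi$ is true and negative if $\Phi$ is false.
\end{theorem}

Since $x$ and $y$ do not interact, their quantifiers commute, and one of them can join the block of $t_{k-1}$. This gives membership in the next statement.

\begin{corollary}\label{cor:one}
For $k\ge2$ and each domain, deciding sentences of the form
\[
(\exists t_1)(\forall t_2)\cdots(Q\,t_{k-1})\ (\exists x)(\forall y)\quad F(x)-G(y)+\sum_{i<k}t_i(x_i-y_i)>0,
\]
with single variables $t_i$ and quartic $F,G$, is $\SR{k}$-complete. The same holds with $\ge$, and dually for $\PR{k}$.
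\end{corollary}

For example, $\exists\forall\R$ has a complete problem in which just one monomial, $t_1y_1$, contains both an existential and a universal variable.

\begin{remark}[The number of variables]
With one variable $t_i$ fewer, the problem lies in $\SR{k-1}$ if $k\ge3$, and in $\SR{2}\cap\PR{2}$ if $k=2$. So $k-1$ is optimal unless $\SR{k}$ equals that smaller class.
\end{remark}

The first step towards Theorem~\ref{thm:one} does not require $k$ to be fixed. Given a quantifier prefix, the \emph{value} of a function over $D$ is obtained by reading $\exists$ as $\sup$ and $\forall$ as $\inf$.

\begin{theorem}\label{thm:uniform}
There is a single polynomial-time algorithm which, given a prenex sentence $\Phi$ with any number of blocks, outputs a polynomial of degree at most $4$ and a prefix with the same number of blocks and the same first quantifier. Over each domain the value is positive if $\Phi$ is true and negative if $\Phi$ is false. For the two bounded domains the degree can be lowered to $2$ by appending one more block.
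\end{theorem}

For fixed $k$ this contains the conjecture on $[-1,1]$. For unrestricted $k$ it shows that the entire theory of the reals reduces to the sign of an alternating max-min of a quadratic polynomial over a cube.

Over $\R$ we can classify all single-polynomial problems. Let $\bowtie$ be one of $>,\ge,=,\ne$. Call a sentence with matrix $f\bowtie0$ \emph{degenerate} if $\bowtie$ is $=$ and the last block is universal, or $\bowtie$ is $\ne$ and the last block is existential.

\begin{theorem}\label{thm:degree}
Fix $k,d\ge1$ and $\bowtie$. Deciding $\Sigma_k$-sentences over $\R$ with matrix $f\bowtie0$, where $\deg f\le d$, is
\begin{itemize}
\item[(i)] in $\mathbf P$, if $d\le2$;
\item[(ii)] $\SR{k-1}$-complete, if $d=3$, or if $d\ge4$ and the sentences are degenerate;
\item[(iii)] $\SR{k}$-complete in all other cases.
\end{itemize}
The same holds with $\Pi$ in place of $\Sigma$.
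\end{theorem}

Finally, we confirm the description of the equality-only classes suggested in~\cite[Remark~1.6]{SS24}. Here the matrix may contain arbitrary arithmetical terms.

\begin{theorem}\label{thm:eq}
Over each domain, $\mathbf\Sigma_k^{=}\R=\SR{k-1}$ for even $k\ge2$, and $\mathbf\Pi_k^{=}\R=\PR{k-1}$ for odd $k\ge3$.
\end{theorem}

\subsection*{Encodings, Circuits, and Games}

Polynomials have rational coefficients and are written as sums of monomials, while formulas may contain nested terms. A \emph{circuit} is a straight-line program with rational constants from $I$ and the gates
\[
-a,\qquad (a+b)/2,\qquad ab,\qquad \max(a,b).
\]
It computes a continuous function $I^p\to I$. Minima and absolute values are available. Sums and arithmetical terms are available up to a factor $2^{-j}$ with $j$ of polynomial size. We suppress such factors when only signs matter.

A \emph{game} is a continuous payoff function whose variables, apart from possible parameters, are divided into \emph{rounds}. The players Max and Min take turns choosing the variables of a round, and a round may be empty. Moves are in $I$ unless we say otherwise; moves in $[0,1]$ are encoded by $z\mapsto(1+z)/2$. All extrema are attained, so the value is continuous in the parameters, and its sign is determined by the signs of the payoffs. ``Sign'' always means one of $-1,0,1$. Negating a game exchanges the players. Two games with disjoint moves and the same order of players can be played simultaneously, and the maximum (minimum) of their payoffs then has as its value the maximum (minimum) of their values.

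\subsection*{Related Work}

The classes $\SR{k}$ are the Boolean parts of the constant-free polynomial hierarchy in the Blum--Shub--Smale model~\cite{BC09}. Meiburg~\cite{M26} recently placed them in the counting hierarchy. Meijer, de Mesmay, Miltzow, Schaefer and Stade~\cite{MMMSS25} reduced the full theory of the reals to sentences over a compact interval, also by means of limits of semialgebraic families. Theirs is the closest predecessor of Theorem~\ref{thm:uniform}, which in addition preserves the number of blocks and produces one strict inequality.

Several of our tools have known origins. Replacing infinitesimals by repeated squaring is standard~\cite{K99,BC09}. Lemma~\ref{lem:power} adapts the construction of Davenport and Heintz~\cite{DH88}, and Lemma~\ref{lem:quartic} refines the Tseitin reductions of~\cite{SS24}. Generic linear perturbations of semialgebraic functions are known to have finitely many critical points~\cite{DL13,DIL16}. We need a finite superset of these points with a short \emph{existential} definition, although the function is defined with alternating quantifiers. The invariant which achieves this is close to the conservative fields of Bolte and Pauwels~\cite{BP21}. Separating finitely many points by a linear form is a classical device in elimination theory~\cite{BPR06}. Theorem~\ref{thm:eq} uses test sequences in the manner of Heintz and Schnorr~\cite{HS80} and Koiran~\cite{K99}.

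\section{Normal Forms for the Real Hierarchy}\label{sec:normal}

After some preparation in Section~\ref{sec:inf}, we prove Theorem~\ref{thm:uniform} in Sections~\ref{sec:cube} and~\ref{sec:quartic}. Sections~\ref{sec:finite} and~\ref{sec:one} prove Theorem~\ref{thm:one}, and Section~\ref{sec:low} treats low degrees and equality. We use basic semialgebraic geometry without comment: dimension of fibres, semialgebraic choice, and decomposition into Nash manifolds~\cite{BCR98}.

\subsection{Replacing Infinitesimals}\label{sec:inf}

A set has \emph{height} at most $H$ if it has a quantifier-free description by integer polynomials whose degrees and coefficient bit-lengths are at most $H$. The number of polynomials does not matter. We need the following consequence of~\cite[Theorem~14.16]{BPR06}.

\begin{theorem}[Quantifier elimination]\label{thm:qe}
For each $b$ there is an integer $\kappa_b$ with the following property. If a formula has at most $b$ quantifier blocks, at most $N\ge2$ variables in total, and a matrix of height at most $H\ge2$, then it defines a set of height at most $H^{N^{\kappa_b}}$.
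\end{theorem}

A property of $(\eps_1,\dots,\eps_s)$ holds \emph{infinitesimally} if it holds for all sufficiently small $\eps_1>0$, all $\eps_2>0$ sufficiently small in terms of $\eps_1$, and so on. A nonzero polynomial infinitesimally has the sign of its least monomial, where monomials are compared first by the exponent of $\eps_s$, then by that of $\eps_{s-1}$, etc. In particular, a semialgebraic subset of $\R^s$ of dimension less than $s$ is avoided infinitesimally.

\begin{lemma}\label{lem:kron}
Let $X\subseteq\R^s$ be described by real polynomials of degree less than an integer $E$, and suppose that membership in $X$ holds infinitesimally. Then $(\eps,\eps^E,\dots,\eps^{E^{s-1}})\in X$ for all sufficiently small $\eps>0$. If $X$ has height less than $E$, this is true for all $0<\eps\le2^{-E}$.
\end{lemma}

\begin{proof}
The substitution sends distinct monomials to distinct powers of $\eps$ and preserves their order. So the same coefficient determines the sign. If the coefficients are integers of absolute value less than $2^{E-1}$ and $\eps\le2^{-E}$, the lowest term exceeds the sum of the others in absolute value.
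\end{proof}

\begin{corollary}\label{cor:explicit}
Fix $b$. Given a formula with at most $b$ blocks which holds infinitesimally, we can compute in polynomial time a point of $(0,1)^s$ satisfying it. Its coordinates are given by circuits which repeatedly square $1/2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:qe} we can take $E=2^e$ in Lemma~\ref{lem:kron}, with $e$ polynomial in the length of the formula. The number $2^{-E^j}$ requires $je$ squarings.
\end{proof}

The formula may mention circuits, and values of circuit games with a bounded number of rounds, since these are definable with a bounded number of blocks.

\subsection{Closing the Cube}\label{sec:cube}

\begin{proposition}\label{prop:cube}
One polynomial-time algorithm turns every prenex sentence $\Phi$ into a circuit game whose rounds correspond to the blocks of $\Phi$, and whose value is positive if $\Phi$ is true and negative otherwise.
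\end{proposition}

When the number of blocks is unbounded, the proof needs exponents beyond the reach of repeated squaring. The players can check such powers while the main game is in progress.

\begin{lemma}\label{lem:power}
Given $r,m,e\ge1$ and a choice of the first player, we can construct, in time polynomial in $r+m+e$, an $r$-round circuit game with parameters $a,b\in[0,1]$ whose value has the sign of $a^{2^{em^{r-1}}}-b$.
\end{lemma}

\begin{proof}
For $r=1$, square $e$ times. For $r>1$ let $P(a)=a^{2^{em^{r-2}}}$, an increasing bijection of $[0,1]$. We need the sign of $P^m(a)-b$, where $P^m$ is the $m$-th iterate.

Suppose Max begins. He chooses $s_1,\dots,s_{m-1}\in[0,1]$. Put $s_0=a$, $s_m=b$ and $\mu=\min_j(P(s_{j-1})-s_j)$. By monotonicity, $\mu\ge0$ implies $P^m(a)\ge b$, and $\mu>0$ implies $P^m(a)>b$. Conversely, Max achieves these signs by taking each $s_j$ equal to $P(s_{j-1})$, or slightly smaller, respectively. So $\max_s\mu$ has the required sign.

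Min now chooses $a',b'\in[0,1]$. Let $R(a',b')$ be the $(r-1)$-round game for $P(a')-b'$ in which she begins. The payoff is $\max(\nu,R)$, where
\[
\nu=\min_j\max(s_{j-1}-a',\,b'-s_j).
\]
If $\nu\le0$, then $P(a')-b'\ge\mu$. Hence the value after Max's move is nonnegative if $\mu\ge0$, and positive if $\mu>0$. If $\mu\le0$, Min takes $(a',b')=(s_{j-1},s_j)$ for a minimizing $j$ and obtains at most $0$. If $\mu<0$, then $s_{j-1}<1$ and $s_j>0$, and by slightly increasing $a'$ and decreasing $b'$ she obtains a negative value. So this value has the sign of $\mu$.

For the game in which Min begins, apply the same step to $1-P(1-\cdot)$ at $(1-a,1-b)$ and negate. Each step uses one copy of the previous game and adds $O(m)$ gates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Let $\Phi$ have $k$ blocks. Negating if necessary, assume that the last one is existential. Replace each variable by a quotient $a/b$ with $a,b\in I$, relativize its quantifier to $b>0$, move these guards into the matrix, and clear denominators. The denominators are monomials, so the growth is polynomial. We obtain an equivalent sentence over $I$ whose matrix is a positive Boolean combination of atoms $p>0$ and $p\ge0$, where each term $p$ is scaled so that a circuit computes it.

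Replace $p>0$ by $p-\eps$, replace $p\ge0$ by $p+\delta$, and replace $\wedge,\vee$ by $\min,\max$. This gives a circuit $c(\cdot,\eps,\delta)$. Let $N$ bound both the number of variables plus three and the heights of $\{c>0\}$ and $\{c<0\}$. Put $m=N^{\kappa_2}+1$ and $E_j=2^{m^j}$. Quantifying a matrix of height at most $E_j$ with two blocks then gives height less than $E_{j+1}$.

Let $\varphi_r(u)$ consist of the last $r$ blocks and the matrix, and let $x$ be the first of these blocks. For $0<\eps<1$ define continuous functions
\[
h_1(u,\eps)=\max_x c(u,x,\eps,\eps^{E_2}),\qquad
h_r(u,\eps)=\max_x\ \min_{\eps^{E_{2r}}\le\eps'\le\eps}h_{r-1}(u,x,\eps'),
\]
with $\max$ and $\min$ exchanged if $x$ is universal. By induction, $\{h_r>0\}$ and $\{h_r<0\}$ have height less than $E_{2r+1}$.

\begin{claim}
For each $u$ and all sufficiently small $\eps>0$, the number $h_r(u,\eps)$ is positive if $\varphi_r(u)$ holds, and negative otherwise.
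\end{claim}

Let $r=1$. A witness $x$ makes $c$ positive for all small $\eps$ and all $\delta>0$. If there is no witness, then $\max_xc(u,x,\eps,0)<0$ for every $\eps>0$, because $c(u,x,\eps,0)\ge0$ implies the matrix. By continuity, $\max_xc(u,x,\eps,\delta)<0$ holds infinitesimally in $(\eps,\delta)$. For fixed $u$ this condition is described by real polynomials of degree less than $E_2$, so Lemma~\ref{lem:kron} allows $\delta=\eps^{E_2}$.

Let $r>1$. By symmetry assume that $x$ is existential. If $x$ is a witness, then $h_{r-1}(u,x,\eps')>0$ for all small $\eps'$, and we are done. Otherwise, for each $\eps\in(0,1)$ the relatively open sets $\{x:h_{r-1}(u,x,\eps')<0\}$, with $0<\eps'\le\eps$, cover the cube. Finitely many of them suffice. Therefore
\[
(\forall x)(\exists\eps'\in[\delta,\eps])\ h_{r-1}(u,x,\eps')<0
\]
holds infinitesimally in $(\eps,\delta)$. This condition is described in degree less than $E_{2r}$, so Lemma~\ref{lem:kron} allows $\delta=\eps^{E_{2r}}$. This proves the claim.

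Next we build $r$-round circuit games $\Gamma_r(u,\eps)$ whose values have the sign of $h_r$ for $0<\eps<1$. The definition of $h_1$ already is such a game. For $r>1$ let $J=[\eps^{E_{2r}},\eps]$. Since $E_{2r}=2^{m^4(m^2)^{r-2}}$, Lemma~\ref{lem:power} gives an $(r-1)$-round game $V(\eps,\eps')$, with either order of players, whose value has the sign of $\max(\eps^{E_{2r}}-\eps',\eps'-\eps)$. This is negative in the interior of $J$, zero at its ends, and positive elsewhere. The interior is dense in $J$, so
\[
\min_{\eps'\in[0,1]}\max(V,\Gamma_{r-1})\qquad\text{and}\qquad\max_{\eps'\in[0,1]}\min(-V,\Gamma_{r-1})
\]
have the signs of $\min_Jh_{r-1}$ and $\max_Jh_{r-1}$, respectively. The player who chooses $\eps'$ also begins $\Gamma_{r-1}$, and the two games are played simultaneously. Adding the round for $x$ gives $\Gamma_r$.

By the claim and Lemma~\ref{lem:kron}, $h_k(\eps)$ has the correct nonzero sign for all $0<\eps\le2^{-E_{2k+1}}$. We let the first player of $\Gamma_k$ choose $\eps\in[2^{-E_{2k+2}},2^{-E_{2k+1}}]$, enforced in the same way by two $k$-round power games with $a=1/2$. Altogether we have used one copy of $c$ and $k+1$ power games, each of size polynomial in $k$ and $m$.
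\end{proof}

\subsection{Lowering the Degree}\label{sec:quartic}

Penalizing the gate equations of a circuit by a sum of squares introduces errors which can swamp a tiny output. If we cube the output first, the error is small relative to the output. Let $\bar x$ be the point of the cube $I^p$ nearest to $x\in\R^p$.

\begin{lemma}\label{lem:quartic}
From a circuit $c$ with $p$ inputs we can compute in polynomial time a polynomial $f(x,y)$ of degree at most $4$ such that, for $D\in\{I,\R\}$ and all $x\in D^p$,
\[
\Big|\sup_{y\in D^m}f(x,y)-c(\bar x)^3\Big|\le\tfrac12\,c(\bar x)^4 .
\]
Each $x_i$ occurs only in a summand $-K(x_i-y_i)^2$, where $K$ may be any integer above a bound computed from $c$.
\end{lemma}

\begin{proof}
Precede $c$ by gates which compute $\bar y_i=-\max(-1,-\max(-1,y_i))$ from copies $y_i$ of the inputs. Introduce a variable for every gate and constant. Let the polynomials $q_l$ be the differences $y_i-x_i$ together with one defining equation per gate or constant, except that a gate $z=\max(a,b)$ contributes
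\[
z-a-2r^2,\qquad z-b-2s^2,\qquad rs
\]
with new variables $r,s$. Let $y$ list all variables other than $x$. The $q_l$ have a common zero $y$, which lies in the cube if $x$ does.

For arbitrary $y$ put $\rho=(\sum_lq_l^2)^{1/2}$. At a maximum gate $\min(r^2,s^2)\le\rho$, so $|z-\max(a,b)|\le3\rho$. The correct inputs of all product gates lie in $I$. Hence, if the inputs of any gate have error at most $e\le1$, its output has error at most $3e+3\rho$. Let $L=6^g$, where $g$ counts gates and constants. From now on let $z$ be the output variable, and write $c=c(\bar x)$. By induction,
\begin{equation}\label{eq:error}
\rho\le1/L\quad\Longrightarrow\quad|z-c|\le L\rho .
\end{equation}

Take $K\ge10L^2$ and $f=z^3-z^4/4-K\rho^2$. The common zero gives $f=c^3-c^4/4$. If $\rho>1/L$, then $f<27/4-10<c^3$. Otherwise $z=c+e$ with $|e|\le L\rho\le1$, and
\[
f\le(c+e)^3-10e^2\le c^3+3c^2|e|-6e^2\le c^3+\tfrac38c^4.\qedhere
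\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $c$ be the game of Proposition~\ref{prop:cube}, with value $v\ne0$. By symmetry assume that Max moves last. Apply Lemma~\ref{lem:quartic} and add $y$ to the last round. The functions $s^3\pm s^4/2$ are increasing on $I$. So the value of $f$ over $I$ or $\R$ lies between $v^3-v^4/2$ and $v^3+v^4/2$, and has the sign of $v$. By uniform continuity, the values over $(-1,1)$ and $I$ agree.

For degree $2$, observe that~\eqref{eq:error} gives $c(x)=\max_{y\in I^m}(z-2L\sum_l|q_l|)$ on the cube. Each $q_l$ is an affine function plus $\alpha ab$, for variables $a,b$ and $|\alpha|\le2$. With $w_\pm=(2+a\pm b)/4\in[0,1]$ we have $ab=4(w_+^2-w_-^2)-2b$. Replacing $w_\pm^2$ by new variables $p_\pm$ turns $q_l$ into an affine function $\lambda$, and
\[
|q_l|=\min_{p_\pm\in[0,1]}\big(|\lambda|+8|p_+-w_+^2|+8|p_--w_-^2|\big).
\]
We let Max choose the $p_\pm$ as well. Finally, $|\lambda|=\max_{s\in I}s\lambda$, and for $w\in[0,1]$
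\[
|p-w^2|=p-w^2+2\max_{s,t\in[0,1]}\big(2tw-t^2-sp-2t(1-s)\big).
\]
Indeed, the last expression is affine in $s$, and its maximum over $t$ is $0$ for $s=0$ and $w^2-p$ for $s=1$. Let Min choose all variables $s,t$, separately for each absolute value, in one additional round. The resulting game is quadratic and has value $v$.
\end{proof}

\subsection{Making the Moves Finite}\label{sec:finite}

Fix $k\ge2$. By Theorem~\ref{thm:uniform}, we can replace a $\Sigma_k$-sentence by a quartic game $f(x_1,\dots,x_k)$ with moves $x_i\in I^n$ and value $v\ne0$. Scale $f$ so that it and its first partial derivatives are bounded by $1$ on the cube. Let $\sigma_i=1$ for odd $i$, the rounds of Max, and $\sigma_i=-1$ for even $i$. Define
\[
g_k=f,\qquad g_{i-1}(u)=\opt_{x\in I^n}g_i(u,x)\quad(u\in\R^{(i-1)n}),
\]
so that $g_0=v$. These functions are semialgebraic and locally Lipschitz.

A \emph{presentation} of a set $X\subseteq I^p$ is a circuit $c\ge0$ with $X=\{u\in I^p:(\exists w\in I^m)\ c(u,w)=0\}$. Equations and weak inequalities between circuits have presentations, and presentations are closed under conjunction and projection. The aim of this section is the following.

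\begin{proposition}\label{prop:finite}
We can compute in polynomial time presentations of nonempty finite sets $S_1,\dots,S_{k-1}\subseteq I^n$ with the following property. If $i<k$, $u\in S_1\times\dots\times S_{i-1}$ and $\sigma_ig_{i-1}(u)>0$, then $\sigma_ig_i(u,x)>0$ for some $x\in S_i$.
\end{proposition}

Optimality of a move is not an existential condition. We replace it by first-order conditions for all later rounds at once. These admit spurious solutions, and we need an invariant which limits their number. Call a semialgebraic set $\Lambda\subseteq\R^p\times\R\times\R^p$ \emph{isotropic} if every semialgebraic map $\tau\mapsto(u,z,\xi)$ from an open interval into $\Lambda$ satisfies $z'=\xi\cdot u'$ for all but finitely many $\tau$.

We use three facts about the Clarke gradient $\partial g$ of a locally Lipschitz function~\cite[Sections~2.1--2.5]{C83}.
\begin{itemize}
\item[(C1)] $\partial g$ is locally bounded and has a closed graph.
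\item[(C2)] If $g$ is differentiable outside a null set $Z$, then $\partial g(u)$ is the convex hull of the limits of $\nabla g(u_j)$, where $u_j\to u$ and $u_j\notin Z$.
\item[(C3)] If $h$ is $C^1$ near $u$, and $g-h$ has a local extremum at $u$ relative to a closed convex set $C$, then some vector in $\partial g(u)-\nabla h(u)$ is, up to sign, normal to $C$ at $u$.
\end{itemize}

\begin{lemma}\label{lem:iso}
For $1\le i\le k$ we can compute in polynomial time a presentation of an isotropic set $\Lambda_i$ which contains $(u,g_i(u),\xi)$ for all $u\in I^{in}$ and $\xi\in\partial g_i(u)$.
\end{lemma}

\begin{proof}
Let $\Lambda_k=\{(u,f(u),\nabla f(u)):u\in I^{kn}\}$. Given $\Lambda_i$ with $i\ge2$, let $\Lambda'$ be the set of $(u,z,\xi)$ for which there are $x,\zeta\in I^n$ with
\begin{equation}\label{eq:kkt}
((u,x),z,(\xi,\zeta))\in\Lambda_i,\qquad \zeta_l(1-x_l^2)=0\quad(1\le l\le n).
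\end{equation}
Let $\Lambda_{i-1}$ be the set of $(u,z,\xi)$ such that $\xi$ is a convex combination of $(i-1)n+1$ vectors $\xi^j$ with $(u,z,\xi^j)\in\Lambda'$. Each step multiplies the size of the presentation by $O(n)$, and $k$ is fixed.

Consider a semialgebraic curve in $\Lambda'$, and choose $x$ and $\zeta$ semialgebraically along it. With finitely many exceptions, $z'=\xi\cdot u'+\zeta\cdot x'$. Where $\zeta_l\ne0$, the coordinate $x_l$ takes an extreme value $\pm1$, so $x_l'=0$. Thus $\Lambda'$ is isotropic. Along a curve in $\Lambda_{i-1}$, choose the $\xi^j$ semialgebraically. Then $z'=\xi^j\cdot u'$ for every $j$, with finitely many exceptions, and hence $z'=\xi\cdot u'$. So $\Lambda_{i-1}$ is isotropic.

For the containment, recall that $g_{i-1}$ is $C^1$ on an open set whose complement is null. Let $u_j$ lie in this set, with $u_j\to u\in I^{(i-1)n}$ and $\nabla g_{i-1}(u_j)\to\xi$. Let $x^j$ be an optimal move at $u_j$. The function $g_i-g_{i-1}$ has an extremum at $(u_j,x^j)$ relative to $\R^{(i-1)n}\times I^n$. By (C3) there is $\zeta^j$ with
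\[
(\nabla g_{i-1}(u_j),\zeta^j)\in\partial g_i(u_j,x^j),\qquad \zeta^j_l\big(1-(x^j_l)^2\big)=0\quad(1\le l\le n).
\]
By (C1), a subsequence of $(x^j,\zeta^j)$ converges to some $(x,\zeta)$ with $(\xi,\zeta)\in\partial g_i(u,x)$. Moreover $g_i(u,x)=g_{i-1}(u)$. So~\eqref{eq:kkt} holds with $z=g_{i-1}(u)$. Now (C2) and Carath\'eodory's theorem complete the proof.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\Lambda$ be isotropic, with base point $(u,x)$, and fix $u$. For $\delta\in\R^n$ let $C(u,\delta)$ be the set of $x\in I^n$ for which there are $z,\xi,\zeta$ with
\[
((u,x),z,(\xi,\zeta))\in\Lambda,\qquad(\zeta_l+\delta_l)(1-x_l^2)=0\quad(1\le l\le n).
\]
Then $C(u,\delta)$ is finite for all $\delta$ outside a semialgebraic set of dimension less than $n$.
\end{lemma}

\begin{proof}
Let $M$ be the set of triples $(\delta,x,z)$ which occur. As in the previous proof, along every semialgebraic curve in $M$ we have $z'=\zeta\cdot x'=-\delta\cdot x'$, with finitely many exceptions. Decompose $M$ into Nash manifolds. Every tangent vector of such a manifold is the velocity of a Nash curve in it, and along that curve the identity holds everywhere by continuity. So the form $dz+\sum_l\delta_l\,dx_l$ vanishes on the manifold, and so does its differential $\sum_ld\delta_l\wedge dx_l$. Forgetting $z$ therefore maps each tangent space injectively onto a subspace of $\R^{2n}$ on which the standard symplectic form vanishes. Such a subspace has dimension at most $n$. Hence $\dim M\le n$, and the set of $\delta$ with an infinite fibre has dimension less than $n$.
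\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose that $U=S_1\times\dots\times S_{i-1}$ has been constructed; for $i=1$ it consists of the empty tuple. Form $C(u,\delta)$ from $\Lambda_i$. By (C3), applied to the convex set $\{u\}\times I^n$, it contains every maximizer and every minimizer of $x\mapsto g_i(u,x)+\delta\cdot x$ on $I^n$. In particular it is nonempty, and it contains a move whose value is within $2\|\delta\|_1$ of $g_{i-1}(u)$.

Since $U$ is finite, the following holds infinitesimally in $\delta$: for each $u\in U$ the set $C(u,\delta)$ is finite, and if $\sigma_ig_{i-1}(u)>0$ it contains an $x$ with $\sigma_ig_i(u,x)>0$. A bounded set is finite exactly when the distances between its distinct points have a positive lower bound. So this property is expressed by a formula of polynomial length with a bounded number of blocks. Corollary~\ref{cor:explicit} gives circuits for a suitable $\delta$, and we put $S_i=\bigcup_{u\in U}C(u,\delta)$.
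\end{proof}

\subsection{Playing One Number at a Time}\label{sec:one}

The condition that $\|\lambda\|_1\le1$ and that $\ell(x)=\lambda\cdot x$ is injective on each $S_i$ holds infinitesimally in $\lambda$. Fix such an $\ell$ by Corollary~\ref{cor:explicit}. A move $a\in S_i$ can now be announced by the single number $\ell(a)$. It remains to deal with numbers which encode no move, without spending another alternation.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $c_i(x_i,w_i)$ present $S_i$. Define the nonnegative errors
\[
e_i=c_i(x_i,w_i)+|t_i-\ell(x_i)|\quad(i<k),\qquad e_k=\max\big(0,-\sigma_kf(x_1,\dots,x_k)\big).
\]
For $\eta>0$, $t\in I^{k-1}$ and $0\le j\le k$, define the scores
\[
s_j(t)=\max_{x,w}\Big(j\eta-\sum_{i=1}^je_i\Big),\qquad A(t)=\max_{j\text{ odd}}s_j(t),\qquad B(t)=\max_{j\text{ even}}s_j(t),
\]
where $x$ and $w$ range over cubes. Odd indices belong to Max and even ones to Min. Let $\sigma$ be the sign of $v$.

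\begin{claim}
For all sufficiently small $\eta>0$, the game with moves $t_1,\dots,t_{k-1}$ and payoff $A-B$ has a value of sign $\sigma$.
\end{claim}

Choose $r,\gamma>0$ such that $\sigma g_{k-1}(x)\ge\gamma$ whenever $x$ is blockwise within distance $r$ of a point $a\in S_1\times\dots\times S_{k-1}$ with $\sigma g_{k-1}(a)>0$. Decode $t_i$ as a point $a_i\in S_i$ for which $\ell(a_i)$ is nearest to $t_i$. At a zero of $e_i$ we have $x_i\in S_i$ and $t_i=\ell(x_i)$. By compactness and the injectivity of $\ell$, all sufficiently small $\eta$ satisfy $k\eta<\gamma$ and
\begin{equation}\label{eq:decode}
e_i(t_i,x_i,w_i)\le k\eta\quad\Longrightarrow\quad\|x_i-a_i\|\le r\qquad(i<k).
\end{equation}

Call Max the \emph{winner} if $\sigma=1$, and Min otherwise. The winner maintains $\sigma g_i(a_1,\dots,a_i)>0$. Any move of the opponent preserves this. In the winner's own rounds, Proposition~\ref{prop:finite} supplies a suitable $a_i$, and the winner plays $t_i=\ell(a_i)$.

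At the end, the winner has a nonnegative score: $s_1=\eta$ in the case of Max, and $s_0=0$ in the case of Min. Let $j$ be an index of the opponent with $s_j\ge0$, attained at $(x,w)$. Then $e_i\le k\eta$ for all $i\le j$. There are three cases.
\begin{itemize}
\item If $j\le k-2$, the winner chose $t_{j+1}$, so $e_{j+1}$ can be made $0$. Hence $s_{j+1}\ge s_j+\eta$.
\item If $j=k-1$, then~\eqref{eq:decode} gives $\sigma g_{k-1}(x_1,\dots,x_{k-1})\ge\gamma$. Here $\sigma_k=\sigma$, so an optimal $x_k$ makes $e_k=0$. Again $s_{j+1}\ge s_j+\eta$.
\item If $j=k$, then $\sigma_k=-\sigma$, and~\eqref{eq:decode} gives $e_k\ge\sigma f(x)\ge\sigma g_{k-1}(x_1,\dots,x_{k-1})\ge\gamma>k\eta$. So this case does not occur.
\end{itemize}
The best score of the winner thus exceeds every score of the opponent. In other words $\sigma(A-B)>0$ after every play, which proves the claim.

The conclusion of the claim is a formula in $\eta$ with a bounded number of blocks, so Corollary~\ref{cor:explicit} provides a circuit for a suitable $\eta$. After scaling both by the same factor, $A(t)=\max_za(t,z)$ and $B(t)=\max_zb(t,z)$ for circuits $a$ and $b$. The payoff $A^3-B^3$ has the same signs as $A-B$, so its value $\omega$ has sign $\sigma$. By Corollary~\ref{cor:explicit} we obtain a circuit for some $\theta$ with $0<\theta<|\omega|$.

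Apply Lemma~\ref{lem:quartic} to $\theta a$ and $\theta b$, with the same $K$, to get quartics $f_a(t,x)$ and $f_b(t,y)$. Here $x$ and $y$ now list all variables other than $t$, beginning with the copies of $t_1,\dots,t_{k-1}$ and padded to equal length. For $D\in\{I,\R\}$ and $t\in D^{k-1}$,
\[
\Big|\sup_xf_a(t,x)-\sup_yf_b(t,y)-\theta^3\big(A(\bar t)^3-B(\bar t)^3\big)\Big|\le\theta^4 .
\]
So the value of $\sup_xf_a-\sup_yf_b$ over $D$ is within $\theta^4$ of $\theta^3\omega$, and has sign $\sigma$. The value over $(-1,1)$ equals the value over $I$. By the last sentence of Lemma~\ref{lem:quartic},
\[
\frac{f_a}{2K}=F(x)+\sum_{i<k}t_ix_i-\frac{\|t\|^2}2,\qquad
\frac{f_b}{2K}=G(y)+\sum_{i<k}t_iy_i-\frac{\|t\|^2}2
\]
for quartics $F$ and $G$. The terms $\|t\|^2/2$ cancel in the difference.
\end{proof}

\subsection{Losing a Level}\label{sec:low}

An invertible affine substitution brings any real polynomial of degree at most $2$ into the form
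\begin{equation}\label{eq:diag}
\sum_la_ly_l^2+\sum_lb_ly_l+c,\qquad\text{with }a_lb_l=0\text{ for all }l.
\end{equation}
If $b\ne0$, its range is $\R$. Otherwise the range is $\{c\}$, $[c,\infty)$, $(-\infty,c]$ or $\R$, according to the signs of the $a_l$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The statement is invariant under negation, so we may assume that the sentence ends in $(\exists y)\ f(x,y)\bowtie0$.

\smallskip\noindent\textbf{Part (iii).} For $>$ and $\ge$ this is Theorem~\ref{thm:uniform}. For $=$ it is known; see~\cite[Proposition~2.1]{SS24}.

\smallskip\noindent\textbf{Part (ii).} For hardness let $k\ge2$. By the same proposition, level $k-1$, whose last block is universal, has a complete problem with matrix $\bigvee_lq_l(x)\ne0$ and quadratic $q_l$. This matrix is equivalent to $(\exists y)\sum_ly_lq_l(x)\bowtie0$ if $\bowtie$ is $>$ or $\ne$, and to $(\exists y)\sum_ly_lq_l(x)-1\bowtie0$ if $\bowtie$ is $\ge$ or $=$.

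For membership in the degenerate case, $(\exists y)\,f\ne0$ says that some coefficient of $f$, as a polynomial in $y$, is nonzero. This is quantifier-free. Now let $d=3$. If $f$ has a monomial of degree $3$ in $y$, its coefficient does not depend on $x$. Then $f(x,\cdot)$ is always surjective, and the sentence is true. Otherwise $f(x,\cdot)$ has degree at most $2$. The last block is then equivalent to the following: for all matrices $M,M'$ with $MM'=\mathrm{Id}$ and all $m,a,b,c$ such that $f(x,My+m)$ equals~\eqref{eq:diag} coefficient by coefficient, the range of~\eqref{eq:diag} contains a number $\bowtie0$. This is a universal formula of polynomial length, and it merges with the preceding block. For $k=1$ we compute~\eqref{eq:diag} directly by rational linear algebra.

\smallskip\noindent\textbf{Part (i).} We eliminate one block at a time; see~\cite{HMP24} for a related treatment of linear equations. A \emph{layered condition} consists of rational affine subspaces $\R^N=A_0\supseteq\dots\supseteq A_m$, possibly empty, a truth value on each layer $A_{j-1}\setminus A_j$, and a condition $q\bowtie0$ on $A_m$, with $\deg q\le2$ and any of our four relations. The matrix is layered, and so is the negation of a layered condition. As $k$ is fixed, it suffices to turn $(\exists y)$ of a layered condition into a layered condition in polynomial time.

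Let $\pi$ forget $y$. The nonempty fibres of $\pi$ on $A_j$ have a common dimension $d_j$. Over a point of $\pi(A_{j-1})\setminus\pi(A_j)$, the fibre misses $A_m$, and it meets layer $i$ exactly if $i=j$, or $i<j$ and $d_i<d_{i-1}$. So the truth value there is a computable constant. Over $\pi(A_m)$, the fibre meets layer $i$ exactly if $d_i<d_{i-1}$. If one of these layers is true, the result is true on all of $\pi(A_m)$.

Otherwise, parametrize the fibres of $A_m$ by an affine function of $x$ and new variables, and bring $q$ into the form~\eqref{eq:diag} in the new variables. Since $q$ has total degree at most $2$, the $a_l$ are rational constants, the $b_l(x)$ are affine, and $c(x)$ has degree at most $2$. Append the subspace $\{x\in\pi(A_m):b(x)=0\}$ to the chain. The new layer is true. On the new subspace the condition is constant or compares $\pm c(x)$ with $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
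Let the sentence end in $(\forall y\in D^n)\,\varphi(x,y)$, where $x$ has $p$ coordinates and $\varphi$ is a positive Boolean combination of equations. Each set $V_x=\{y\in\R^n:\varphi(x,y)\}$ is algebraic, so it equals $\R^n$ or has dimension less than $n$. The tuples $(y^0,\dots,y^p)$ which lie in $V_x^{p+1}$ for some $x$ with $V_x\ne\R^n$ form a set of dimension at most
\[
p+(p+1)(n-1)<(p+1)n .
\]
Corollary~\ref{cor:explicit} gives a tuple outside this set. For every $x$, the last block is then equivalent to $\bigwedge_j\varphi(x,y^j)$. The $y^j$ can be defined by equations in the preceding existential block, using only values in $(0,1)$. So one block disappears.

Conversely, take a sentence with $k-1$ blocks, the last existential. By Theorem~\ref{thm:uniform} we may assume that it has domain $D$ and matrix $f\ge0$. Replace the matrix by $(\exists s\in D)\ f=Ms^2$, where $M$ exceeds the sum of the absolute values of the coefficients of $f$, and append a vacuous universal block.
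\end{proof}

\section{Projections and Isolated Points of Semialgebraic Sets}\label{sec:sets}

We now take $k=2$. Given a $\Sigma_2$-sentence $\Phi$, Section~\ref{sec:finite} provides a quartic $f$, the function $g(x)=\min_{y\in I^n}f(x,y)$, and a presented finite set $S$. If $\Phi$ is true, then $g$ is positive somewhere on $S$. If $\Phi$ is false, then $g$ is negative on all of $I^n$.

By summing the squares of the gate equations from Lemma~\ref{lem:quartic} and of the output, we see that every presented set is a coordinate projection of $\{z\in I^N:P(z)=0\}$ for a quartic $P\ge0$. With the additional equations $z_l^2+w_l^2=1$, it is a projection of a compact algebraic set.

Containment of two semialgebraic sets is in $\forall\R$. Projecting them to a line already gives the full second level.

\begin{theorem}\label{thm:line}
Let $\pi$ be the projection to the first coordinate. Testing $\pi(V)\subseteq\pi(W)$ for compact algebraic sets $V$ and $W$ is $\PR{2}$-complete, even if both projections are finite. The same is true of testing $\pi(V)=\pi(W)$.
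\end{theorem}

\begin{proof}
Membership is immediate. Let $S'=\{x\in S:(\exists y\in I^n)\ f(x,y)\le0\}$. The sets $\ell(S)$ and $\ell(S')$ are finite and have presentations, so we can write them as $\pi(V)$ and $\pi(W)$. Since $S'\subseteq S$ and $\ell$ is injective on $S$, both conditions say that $S'=S$. This holds exactly if $\Phi$ is false.
\end{proof}

Algorithms for finding isolated points were studied by Le, Safey El Din and de Wolff~\cite{LSW20}. B\"urgisser and Cucker~\cite{BC09} showed that testing a semialgebraic set for an isolated point is $\forall\R$-hard, and~\cite[Section~4]{SS24} lists the gap between this and the upper bound $\SR{2}$ as an open problem. The upper bound is tight. Our proof combines finiteness with the homogenization used in~\cite[Proposition~5.5]{BC09}.

\begin{theorem}\label{thm:isolated}
Testing whether a semialgebraic set has an isolated point is $\SR{2}$-complete, even for compact zero sets of a single quartic polynomial.
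\end{theorem}

\begin{proof}
The definition of an isolated point gives membership. For hardness, let $P\ge0$ be a quartic whose zeros in $I^N$ project onto $S$, and write $x(z)$ for the projection. There may be infinitely many such zeros, so we replace them by
\[
Z_\delta=\{z\in I^N:(\partial_lP(z)+\delta_l)(1-z_l^2)=0\text{ for all }l\}.
\]
By Lemma~\ref{lem:generic}, applied to the graph of $(P,\nabla P)$, finiteness of $Z_\delta$ holds infinitesimally.

Suppose $a\in S$ and $g(a)>0$. Take a closed ball $U$ around $a$ on which $g>0$ and which contains no other point of $S$. On the compact set $\{z\in I^N:x(z)\in U\}$ the polynomial $P$ has a zero, and it is bounded away from zero where $x(z)\in\partial U$. So for small $\delta$, a minimizer of $P(z)+\delta\cdot z$ on this set has $x(z)$ in the interior of $U$. It is a local minimizer on $I^N$, and therefore lies in $Z_\delta$. By Corollary~\ref{cor:explicit} we can thus fix $\delta$ such that $Z_\delta$ is finite, and $\Phi$ is true exactly if $g(x(z))>0$ for some $z\in Z_\delta$.

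The expression $s^5f(x,y/s)$ is a polynomial divisible by $s$. Let
\[
X=\{(z,y,s):z\in Z_\delta,\ 0\le s\le1,\ -s\le y_l\le s\text{ for all }l,\ s^5f(x(z),y/s)\le0\}.
\]
The part of $X$ over $z$ consists of the apex $(z,0,0)$ and the segments joining it to the points $(z,y,1)$ with $y\in I^n$ and $f(x(z),y)\le0$. If $g(x(z))>0$, this part is just the apex. Otherwise it has no isolated point. As $Z_\delta$ is finite, $X$ has an isolated point exactly if $\Phi$ is true.

The set $X$ is compact and is defined by a conjunction of equations and weak inequalities. Replace each inequality $h\ge0$ by $h=w^2$ with a new variable $w$. Add variables for all subterms and for the circuits computing $\delta$, so that all equations become quadratic, and sum their squares. The resulting algebraic set is a finite union of graphs of continuous maps on $X$, one for each choice of signs in $w=\pm\sqrt h$. So it is compact, and one of its points is isolated exactly if its image in $X$ is.
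\end{proof}

\section{Conclusion and Open Problems}

Each level of the real hierarchy above the first has a complete problem consisting of one strict quartic inequality, in which the two vector variables communicate through one real number per alternation. Table~\ref{tab} summarizes the dependence on degree and relation.

\begin{table}[htb]
\centering
\caption{Complexity of $\Sigma_k$-sentences with a single polynomial, for fixed $k\ge2$.}\label{tab}
\smallskip
\begin{tabular}{c|l|l|l}
degree & $\R$, nondegenerate & $\R$, degenerate & $(-1,1)$ or $[-1,1]$, with $>$ or $\ge$\\ \hline
$2$ & in $\mathbf P$ & in $\mathbf P$ & $\SR{k-1}$-hard\\
$3$ & $\SR{k-1}$-complete & $\SR{k-1}$-complete & $\SR{k-1}$-hard\\
$\ge4$ & $\SR{k}$-complete & $\SR{k-1}$-complete & $\SR{k}$-complete
\end{tabular}
\end{table}

Two entries of the table are only lower bounds. We do not know the exact complexity of quadratic and cubic inequalities over bounded domains at a fixed level $k\ge2$.

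Corollary~\ref{cor:one} keeps two vector variables. Can the one which shares a block with $t_{k-1}$ be removed? For $k=2$ this would require certifying every true existential sentence by one real number and a universal sentence, which we have not been able to do.

Finally, does every element of a presented finite set have an existential definition of polynomial length? One could then guess the definition of a winning element of $S$ and check it with an $\exists\R$ oracle, which would give $\SR{2}=\mathbf{NP}^{\exists\R}$. Our methods leave this open.

\begin{thebibliography}{99}\small

\bibitem{BPR06} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{BCR98} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BP21} J.~Bolte and E.~Pauwels. Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. \emph{Math. Program.}, 188:19--51, 2021.

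\bibitem{BC09} P.~B\"urgisser and F.~Cucker. Exotic quantifiers, complexity classes, and complete problems. \emph{Found. Comput. Math.}, 9:135--170, 2009.

\bibitem{C83} F.~H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.

\bibitem{DH88} J.~H. Davenport and J.~Heintz. Real quantifier elimination is doubly exponential. \emph{J. Symbolic Comput.}, 5:29--35, 1988.

\bibitem{DLNOW21} J.~D'Costa, E.~Lefaucheux, E.~Neumann, J.~Ouaknine, and J.~Worrell. On the complexity of the escape problem for linear dynamical systems over compact semialgebraic sets. In \emph{MFCS}, 2021.

\bibitem{DIL16} D.~Drusvyatskiy, A.~D. Ioffe, and A.~S. Lewis. Generic minimizing behavior in semialgebraic optimization. \emph{SIAM J. Optim.}, 26:513--534, 2016.

\bibitem{DL13} D.~Drusvyatskiy and A.~S. Lewis. Semi-algebraic functions have small subdifferentials. \emph{Math. Program.}, 140:5--29, 2013.

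\bibitem{HMP24} C.~Haase, A.~Mansutti, and A.~Pouly. On polynomial-time decidability of $k$-negations fragments of first-order theories. arXiv:2407.18420, 2024.

\bibitem{HS80} J.~Heintz and C.-P. Schnorr. Testing polynomials which are easy to compute. In \emph{STOC}, 1980.

\bibitem{JKM24} P.~Jungeblut, L.~Kleist, and T.~Miltzow. The complexity of the Hausdorff distance. \emph{Discrete Comput. Geom.}, 71:177--213, 2024.

\bibitem{K99} P.~Koiran. The real dimension problem is $\mathrm{NP}_{\R}$-complete. \emph{J. Complexity}, 15:227--238, 1999.

\bibitem{LSW20} H.~P. Le, M.~Safey El~Din, and T.~de~Wolff. Computing the real isolated points of an algebraic hypersurface. In \emph{ISSAC}, 2020.

\bibitem{M26} A.~Meiburg. $\exists\R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

\bibitem{MMMSS25} L.~Meijer, A.~de~Mesmay, T.~Miltzow, M.~Schaefer, and J.~Stade. Devil's games and $\mathrm{Q}\R$: Continuous games complete for the first-order theory of the reals. arXiv:2512.02779, 2025.

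\bibitem{SS24} M.~Schaefer and D.~\v{S}tefankovi\v{c}. Beyond the existential theory of the reals. \emph{Theory Comput. Syst.}, 68:195--226, 2024. Numbering refers to the corrected version, arXiv:2210.00571.

\end{thebibliography}

\end{document}
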